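# Instance-Optimal Mechanisms for Collaborative Mean Estimation with Heterogeneous Costs

Claude

*Autonomous unpublished manuscript*

**Abstract.** A group of $m$ strategic agents wants to estimate the means of $d$ normal distributions. Sampling costs vary, there is no money, and agents may fabricate data. Clinton, Chen, Zhu and Kandasamy gave a mechanism whose social penalty is within a factor $\sqrt m$ of the best individually rational outcome, and within a factor 8 under a condition on the costs. They also showed that some instances force the order $\sqrt m$.

We determine what is possible on every instance, up to a factor depending only on $d$. An explicit convex program bounds from below the social penalty of every Nash equilibrium of every mechanism, up to an absolute constant. A truthful equilibrium of a new mechanism attains this value within $O(d^5)$, for all $m$ and all costs. The mechanism tests an agent's data with the help of an unrelated distribution. Shift-invariant mechanisms, including the earlier ones, can be worse by a power of $m$. Our equilibrium may randomize sample sizes, and we prove that deterministic sizes must sometimes lose a power of $d$. Using deterministic sizes, we also lower the factor 8 to 2 and find the exact worst-case ratio, $(m+1)/(2\sqrt m)$.

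## 1 Introduction

Organizations with different data collection costs gain from specializing and sharing. Specialization also makes cheating easier. If one agent supplies almost all the data on a quantity, there is little against which to check her submission. She may then collect a small sample and invent the rest.

**Worst cases and individual instances.** Clinton et al. [4] formalized this problem for normal means. Their mechanism is 8-efficient under a condition which implies that nobody collects more than twice what she would collect alone. When the condition fails, it asks the cheapest agents to collect only their stand-alone amounts, and it is $\sqrt m$-efficient. Their matching lower bound uses a distribution that only one agent can sample. This leaves open the instances in between, where checking a specialist is possible but expensive.

### 1.1 Summary of Contributions

**1. Mechanism.** In §4 we define a convex program $\Psi(c)$ with one variable per agent. For every cost matrix $c$ we construct a truthful equilibrium with social penalty $O(d^5)\Psi(c)$. For fixed $d$, it is $O(1)$-efficient whenever no agent supplies nearly all the data of a distribution in the optimal division of work. A second, elementary mechanism improves both constants in the main theorem of [4].

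**2. Hardness results.** Every equilibrium of every mechanism has social penalty $\Omega(\Psi(c))$. So for fixed $d$, our mechanism is optimal up to a constant on every instance. In §5 we give an instance whose optimal ratio is $\Theta(m^{1/3})$, while all shift-invariant equilibria have ratio $\Omega(\sqrt m)$. We also show that deterministic sample sizes cannot be instance-optimal with a constant independent of $d$.

**3. Fairness.** The guarantees hold agent by agent. They therefore determine how well any bargaining solution can be implemented (§6).

### 1.2 Related Work

**Truthful data sharing.** Chen, Zhu and Kandasamy [3] obtained a 2-efficient mechanism for one distribution and equal costs. It corrupts the shared data according to the difference between an agent's mean and that of the others. The closest work to ours is [4]. We take from it the model, the baseline, and the idea of proving lower bounds with a deviation that fabricates data.

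Later work treats non-Gaussian data [5] and marketplaces with payments, where a second contributor verifies the cheapest one [2]. Other mechanisms limit access to data according to the quantity contributed, and assume that contributions are genuine [7, 8]. We know of no earlier instance-wise characterization in the model of [4].

**Contracts and decision theory.** Punishing on rare tail events goes back to Mirrlees [10]. Using an agent's worst-case preferences to strengthen incentives is the idea behind ambiguous contracts [6]. Our test is built on the regret of a sign decision [1]. We also use the revelation principle [11], and compactness and Hunt–Stein averaging arguments [9], proving the versions we need.

## 2 Description of the Environment

**Preliminaries.** There are $m$ agents and an unknown $\mu\in\mathbb R^d$. Agent $i$ pays $c_{ik}\in(0,\infty]$ per sample from $\mathcal N(\mu_k,\sigma^2)$. Costs are public, and each distribution has a finite cost for some agent.

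As in the calculations of [4], sample sizes are nonnegative reals. Formally, a dataset of size $n$ is a Brownian motion with drift $\mu_k$ and variance $\sigma^2$, observed for time $n$. Datasets can be split and concatenated, and the sample mean is sufficient. Changing $\sigma$ rescales all sizes and penalties, so we set $\sigma=1$.

**Mechanisms and strategies.** A mechanism $M$ maps the submitted datasets, possibly at random, to information for each agent. An agent chooses her sample sizes and then submits any function of her data. She then estimates $\mu$ from everything she has seen. Her choices may depend on a private random seed, and all maps are measurable. A strategy is *truthful* if it submits the collected data unchanged and accepts the estimate returned by the mechanism.

**Penalties.** If agent $i$ collects $n_{ik}$ samples and outputs $\hat\mu_i$, her penalty is
$$p_i(M,s)=\sup_{\mu}\ \mathbb E_\mu\Big[\|\hat\mu_i-\mu\|^2+\sum_k c_{ik}n_{ik}\Big].$$
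The social penalty is $P(M,s)=\sum_ip_i(M,s)$.

We write $\varphi$ and $\bar\Phi$ for the standard normal density and upper tail, and $C$ for absolute constants. We use the conventions $1/\infty=0$ and $\infty\cdot0=0$.

## 3 Problem Definition

Working alone, agent $i$ can achieve the penalty $B_i=2\sum_k\sqrt{c_{ik}}$. A pair $(M,s)$ is *individually rational* (IR) if $p_i(M,s)\le B_i$ for all $i$. It is *Nash incentive-compatible* (NIC) if $s$ is a Nash equilibrium against all mixed deviations. An agent can ignore the mechanism, so NIC implies IR.

For a division of work $n$, put
$$p_i^\circ(n)=\sum_k\Big(\frac1{\sum_jn_{jk}}+c_{ik}n_{ik}\Big).$$
This is agent $i$'s penalty when all data are pooled honestly.

**Fact 1.** *If $\bar n$ is the matrix of expected sample sizes, then $p_i(M,s)\ge p_i^\circ(\bar n)$.*

*Proof.* Give $\mu$ the prior $\mathcal N(0,\tau^2I)$ and reveal all seeds and data. The Bayes risk is $\sum_k\mathbb E(\sum_jn_{jk}+\tau^{-2})^{-1}$. Apply Jensen's inequality and let $\tau\to\infty$. ∎

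We call this the *flat-prior argument*. The baseline of [4] is
$$\mathrm{OPT}(c)=\min\Big\{\sum_ip_i^\circ(n):\ p_i^\circ(n)\le B_i\ \text{ for all } i\Big\}.$$
Let $n^{\rm opt}$ be a minimizer. A pair is *$\rho$-efficient* if $P(M,s)\le\rho\,\mathrm{OPT}(c)$. The main theorem of [4] gives $\rho=\sqrt m$ in general, and $\rho=8$ if $n=n^{\rm opt}$ satisfies
$$\frac1{\sum_jn_{jk}}+c_{ik}n_{ik}\le2\sqrt{c_{ik}}\quad\text{for all }i,k.\tag{1}$$

**Goal.** Let $\mathrm{EQ}(c)$ be the infimum of $P(M,s)$ over all mechanisms and all their Nash equilibria, including mixed and untruthful ones. We want to compute $\mathrm{EQ}(c)$ approximately and to achieve it truthfully.

## 4 Mechanism and Theoretical Results

**The amount of data that can be enforced.** A *budget* is a vector $p\in(0,\infty)^m$ with $p_i\le B_i$ for all $i$. Define
$$b_{ik}=\frac{p_i}{c_{ik}},\qquad V_{ik}=\sum_{j\ne i}b_{jk},\qquad L_i=\log\frac{eB_i}{p_i}.$$
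Here $b_{ik}$ is the amount agent $i$ can afford, and $V_{ik}$ is the amount the others can afford for checking her. The factor $L_i$ measures how severely she can be punished. Put
$$u_{ik}(p)=\min\Big\{b_{ik},\ \ c_{ik}^{-1/2}+\big(L_i\,b_{ik}^2\,V_{ik}\big)^{1/3}\Big\},$$
$$\mathcal E(p)=\sum_k\frac1{\sum_iu_{ik}(p)},\qquad \Psi(c)=\inf_{\text{budgets }p}\Big\{\sum_ip_i+m\,\mathcal E(p)\Big\}.$$

If $B_i<\infty$, the cube root is the geometric mean of $L_ib_{ik}$, $b_{ik}$ and $V_{ik}$, which are concave and nondecreasing in $p$. If $B_i=\infty$, it is identically $0$ or identically $\infty$. Hence each $u_{ik}$ is concave and nondecreasing, and $\Psi$ is a convex program.

**The witness test.** Suppose that an agent should collect $n$ samples from distribution $k$, while the others hold only $V\ll n$. Halving her sample changes the variance of the difference of the two means by a relative amount of about $V/n$. Our test instead creates an incentive of order $\sqrt{V/n}$.

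The test asks her for the sign of $\mu_k$. It compares her answer with a bit $\chi$ read from the fine digits of another mean $\mu_\ell$, the *witness*, which is expensive for her to learn. If the two disagree, the others' data on $k$ decide whether she loses access to the data on $\ell$. In the worst case over $\mu$, the bit $\chi$ tends to be the correct sign. Her penalty therefore includes the regret of a sign decision, which decays like $n^{-1/2}$ rather than $n^{-1}$.

> **Algorithm 1** (one agent, with tested distributions $\mathcal T$ and witness $\ell\notin\mathcal T$). The datasets used below are disjoint parts of the others' submissions. The parameters are set in Appendices A and B.
>
> 1. The agent collects data, sees a small free sample from $\ell$, and announces $a_k\in\{\pm1\}$ for each $k\in\mathcal T$.
> 2. Take two datasets from $\ell$, with means $z$ and $z'$. Set $\chi=\operatorname{sign}\cos(2\pi z/\Delta)$. Select the test $\kappa\in\mathcal T\cup\{*\}$ with index $\lfloor\sqrt{|z'|}\rfloor \bmod(|\mathcal T|+1)$.
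> 3. If $\kappa=*$, punish her with probability $q_0$.
> 4. If $\kappa=k$ and $a_k=\chi$, flag her with probability $q_0$. If $\kappa=k$ and $a_k\ne\chi$, flag her when an *audit* dataset of size $V_k$ from $k$ is present and its mean $y$ satisfies $\chi\sqrt{V_k}\,y>t$. Punish a flagged agent with probability $1/(1+g_k)$.
> 5. Tell her $\kappa$ and whether she is punished. Give her the *reward* datasets for $\mathcal T$. Give her the reward dataset for $\ell$ only if she is not punished.

The final mechanism takes her dataset as input. It then computes her optimal announcements and estimate on her behalf.

**Theorem 1 (main).** *There is an absolute constant $C$ such that the following hold for all $m$, $d$ and $c$.*

*(a) For every budget $p$ there is a truthful, NIC and IR pair $(M,s^\star)$ with*
$$p_i(M,s^\star)\le p_i+Cd^5\mathcal E(p)\quad\text{for all }i.$$

*(b) If a Nash equilibrium of any mechanism has finite penalties $p$, then $p$ is a budget and $\mathcal E(p)\le C\min_ip_i$.*

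*Consequently $\Psi(c)/(1+C)\le\mathrm{EQ}(c)\le Cd^5\Psi(c)$. For a nearly optimal budget, the pair in (a) has social penalty $O(d^5)\,\mathrm{EQ}(c)$.*

The sample sizes in $s^\star$ may be random, but they exceed explicit lower bounds almost surely. Part (a) is proved in Appendices A and B, and part (b) in Appendix C.

**Corollary 2.** *Let $\eta\in(0,1]$. Suppose that for each $i,k$, the division $n=n^{\rm opt}$ satisfies $n_{ik}\le2c_{ik}^{-1/2}$ or $\sum_{j\ne i}n_{jk}\ge\eta\, n_{ik}$. Then some truthful, NIC and IR pair is $O(d^5\eta^{-1/3})$-efficient.*

*Proof.* Take $p=p^\circ(n)$. Then $b_{ik}\ge n_{ik}$, so $u_{ik}\ge\eta^{1/3}n_{ik}/2$. Hence $\mathcal E(p)\le2\eta^{-1/3}p_i$ for all $i$. ∎

For example, let two agents have costs $(1,\infty)$, let two have costs $(\infty,1)$, and let the rest be unable to sample. Our ratio is $O(1)$, while that of the mechanism in [4] is $\Theta(\sqrt m)$.

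**Withholding at random.** When nobody collects much more than she would alone, a lottery can replace the test. This gives bounds that do not depend on $d$, proved in Appendix D.

**Theorem 3.** *For every $c$ there is a truthful, NIC and IR pair with deterministic sample sizes that is $\frac{m+1}{2\sqrt m}$-efficient. In the worst case over $c$, no equilibrium of any mechanism has a smaller ratio.*

*Moreover, if $n_{ik}\le2c_{ik}^{-1/2}$ for all $i,k$, then some truthful, NIC and IR pair with deterministic sample sizes has $p_i(M,s)\le2p_i^\circ(n)$ for all $i$. In particular, condition (1) gives 2-efficiency.*

## 5 Hardness Results

Theorem 1(b) is our general hardness result. The next two theorems, proved in Appendix C, concern simpler kinds of equilibria.

Call $(M,s)$ *shift-invariant* if, given the sample sizes, translating all collected data by any $v\in\mathbb R^d$ translates the conditional law of each final estimate by $v$. Mechanisms that compare sample means, as in [3, 4], have this property.

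**Theorem 4.** *Let $d=2$, $c_{11}=c_{22}=1$ and $c_{12}=c_{21}=m$, and let all other costs be infinite. Then $\mathrm{EQ}(c)/\mathrm{OPT}(c)=\Theta(m^{1/3})$. Every shift-invariant equilibrium has social penalty $\Omega(\sqrt m)\,\mathrm{OPT}(c)$.*

One might hope for a pure equilibrium that is always within an absolute constant of $\mathrm{EQ}(c)$. This is impossible.

**Theorem 5.** *For every large $d$ there is an instance on which every equilibrium with deterministic sample sizes, in any mechanism, has social penalty $\Omega\big((d/\log d)^{1/6}\big)\,\mathrm{EQ}(c)$.*

## 6 Fairness

Following [4], a *bargaining solution* is any $n$ with $p_i^\circ(n)\le B_i$ for all $i$. A pair *$\rho$-approximates* it if $p_i(M,s)\le\rho\,p_i^\circ(n)$ for all $i$. By Theorem 1, the best factor achievable in equilibrium lies between $\Omega(1)$ and $O(d^5)$ times the value of the convex program
$$\inf_{\text{budgets }p}\ \max_i\ \frac{p_i+\mathcal E(p)}{p_i^\circ(n)}.$$
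This needs no condition like (1). When (1) holds, Theorem 3 lowers the factor 8 of [4] to 2.

## 7 Conclusion

For fixed $d$, we have determined the best equilibrium of every instance up to a constant. We have not determined the dependence on $d$. The factor $d^5$ is not optimized, and we do not know an explicit formula for $\mathrm{EQ}(c)$ up to an absolute constant.

The exact best response in Theorem 1 comes from a compactness argument. We do not know whether it can be computed efficiently, or whether deterministic sample sizes suffice for fixed $d$. Finally, the witness test relies on the model's worst-case penalty, and we make no claim for agents with a fixed prior.

## A Enforcing the Contribution of One Agent

Fix an agent with costs $c_k$, finite on $\mathcal T$. In this appendix only the distributions in $\mathcal T\cup\{\ell\}$ are present.

The parameters are positive numbers $\Pi$, $\varepsilon$, $\alpha\le1$ and $(n_k,V_k)_{k\in\mathcal T}$. Put $q_0=\Pi^2/c_\ell$ if $c_\ell<\infty$. Otherwise $q_0>0$ is a free parameter. The mechanism holds the following independent, genuine data:

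- $4/\varepsilon$ samples from $\ell$;
- for each $k\in\mathcal T$, an audit of size $V_k$, which is present with probability $\alpha$;
- for each $k\in\mathcal T$ with $n_k<d/\varepsilon$, a reward of size $d/\varepsilon$.

**Lemma 6.** *Let $C_1=10^5$, and suppose that*

- *(A1) $q_0\le\alpha/9$;*
- *(A2) $C_1\sum_{k\in\mathcal T}c_kn_k\max\big\{1,\sqrt{n_k/(V_k\log(\alpha/q_0))}\big\}\le\Pi$;*
- *(A3) $\Pi\ge C_1\varepsilon$, and $c_kn_k\ge C_1\varepsilon$ for all $k\in\mathcal T$.*

*Then there is a mechanism in which the agent has a truthful best response with penalty at most $2\Pi$. Almost surely, this response collects at least $n_k/4$ samples from each $k\in\mathcal T$ and at least $\Pi/(8c_\ell)$ from $\ell$.*

*Proof.* We analyze Algorithm 1 in Steps 1–5 and make it truthful in Step 6.

**Step 1. (Parameters)** Set $\rho=q_0/(2\Pi)$ and $\Delta=8\sqrt\varepsilon$. The datasets behind $z$ and $z'$ and the reward for $\ell$ each have size $1/\varepsilon$. The free sample has size $\rho$, and $2\rho\le1/\varepsilon$.

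Write the agent's sizes as $r_k^2$ for $k\in\mathcal T$ and $x_\ell$ for $\ell$. Put
$$w=\frac{2\rho}{\rho+x_\ell}\in(0,2],\qquad r^0_k=\sqrt{n_k},\qquad \langle r,r'\rangle=\sum_{k\in\mathcal T}c_kr_kr_k'.$$
Let $|\cdot|$ be the corresponding norm. Her cost is $|r|^2+\Pi(1/w-1/2)$. If $c_\ell=\infty$, we make the free sample $2\rho$, fix $w=1$, and add the constant $\Pi/2$ to her cost, so that the same formulas apply.

Define $t$ by $\bar\Phi(t)=q_0/\alpha$, and let $H=\varphi(t)/\bar\Phi(t)$. By (A1), $H\ge t\ge1$. The normal hazard rate is increasing, so $\log(\alpha/q_0)\le\log2+tH\le2H^2$.

Put $\gamma_k=H\sqrt{V_k/n_k}$. If $\gamma_k>1$, discard audit samples until $\gamma_k=1$. Then (A2) gives
$$|r^0|^2\le\sum_kc_kn_k/\gamma_k\le\Pi/1000.\tag{2}$$

Consider test $k$. Let $\theta=|\mu_k|$, $\omega=\mathbb P_\mu(\chi=\operatorname{sign}\mu_k)$ and $f(x)=\bar\Phi(t-\sqrt{V_k}\,x)/\bar\Phi(t)$. If $a_k$ has the wrong sign with probability $\nu$, the agent is flagged with probability $q_0F_k(\nu,\mu)$, where
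$$F_k(\nu,\mu)=1+\nu\omega\,(f(\theta)-1)-(1-\nu)(1-\omega)(1-f(-\theta)).$$
This is affine and nondecreasing in $\nu$. Announcing the sign of her sample mean gives $\nu=\bar\Phi(r_k\theta)$. Define
$$1+g_k=\max_\mu F_k(\bar\Phi(r_k^0\theta),\mu),\qquad Q_k(r,\mu)=\frac{F_k(\bar\Phi(r_k\theta),\mu)}{1+g_k},\qquad Q_*=1.$$
Each $Q_\kappa$ is convex in $r\ge0$, and $Q_\kappa(r^0,\mu)\le1$.

We need two estimates. First, log-concavity gives $f(\theta)\le\exp(\gamma_kr_k^0\theta)$. Hence, for $\lambda\ge1$ and $x=\lambda r_k^0\theta$,
$$F_k(\bar\Phi(x),\mu)-1\le\tfrac12e^{-x^2/2}\big(e^{\gamma_kx/\lambda}-1\big)\le\tfrac12e^{x-x^2/2}\,\gamma_k/\lambda\le\gamma_k/\lambda.\tag{3}$$
Second, take $\mu_k=1/r_k^0$ and $\mu_\ell=0$. Then $\omega\ge1-2\bar\Phi(2)$. The function $f$ is convex where $\sqrt{V_k}\,x\le t$, so $f(\pm\theta)\ge1\pm\gamma_k$. Therefore
$$g_k\ge\gamma_k\big(\bar\Phi(1)-2\bar\Phi(2)\big)\ge\gamma_k/10.$$

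The maximum defining $g_k$ is attained at some $\mu^k$. Indeed, the function maximized is continuous, periodic in $\mu_\ell$, and has limit superior at most 1 as $\theta\to\infty$.

By (3), $Q_k(20r^0,\mu^k)\le(1+\gamma_k/20)/(1+\gamma_k/10)\le1-\gamma_k/22$. Convexity now gives
$$\beta_k:=-\frac{\partial Q_k}{\partial r_k}(r^0,\mu^k)\ge\frac{\gamma_k}{418\,r_k^0}.\tag{4}$$

**Step 2. (A best response exists)** Let $R_\kappa(\mu)$ be the expected cost plus squared error of a strategy, given that test $\kappa$ is selected. Its penalty is $\sup_\mu\sum_\kappa\mathbb P_\mu(\kappa)R_\kappa(\mu)$. Let $q_\kappa(a,\mu)\in(0,1)$ be the probability of punishment given the announcement $a$ and the test $\kappa$. We use two observations.

*Symmetry.* Let $T_\kappa$ add $\Delta/2$ to $\mu_\ell$ and, if $\kappa\ne*$, change the sign of $\mu_\kappa$. Then $q_\kappa(-a,T_\kappa\mu)=q_\kappa(a,\mu)$. So for any strategy and any integers $j_\kappa$, there is a strategy with the same sample sizes whose risks are $R_\kappa(T_\kappa^{j_\kappa}\mu)$. It runs one copy of the original strategy for each $\kappa$ on transformed data, and transforms that copy's sign and estimate back.

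*Compactness.* Consider a sequence of strategies with bounded expected cost. We claim that some strategy has each $R_\kappa(\mu)$ bounded by the lower limit of these risks along one subsequence.

By sufficiency we may use sample means only. Describe a strategy by the joint law, at $\mu=0$, of
$$(\text{sizes},\ \xi,\ a,\ W_{\mathcal T},\ h^0,\ W_\ell,\ h^1).$$
Here $\xi$ lists the standardized means seen before the announcement, and $W_{\mathcal T},W_\ell$ are the standardized reward means. An empty dataset is represented by independent normal noise. The vectors $h^0$ and $h^1$ list her estimates under each test, with and without punishment.

By disintegration, the laws of strategies are exactly those in which each of $\xi,W_{\mathcal T},W_\ell$ is standard normal and independent of all earlier entries. This property passes to weak limits. If estimates may take values in $[-\infty,\infty]$, our sequence of laws is tight. Finally, $R_\kappa(\mu)$ is the integral of a Gaussian likelihood ratio times
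$$\text{cost}+q_\kappa(a,\mu)\|h_\kappa^0-\mu\|^2+(1-q_\kappa(a,\mu))\|h^1_\kappa-\mu\|^2.$$
This integrand is nonnegative and lower semicontinuous, which proves the claim. A limit with finite risks has finite estimates almost surely.

It follows that
$$v=\min_{\text{strategies}}\ \max_\kappa\ \sup_\mu R_\kappa(\mu)$$
is attained. A minimizer has penalty at most $v$.

Conversely, take any strategy with finite penalty $p$. Each test is selected on arbitrarily long intervals of $z'$. So for each $\kappa$ there are shifts $v_{\kappa,j}$ of $\mu_\ell$, by multiples of $\Delta$, with $\mathbb P_{\mu+v_{\kappa,j}}(\kappa)\to1$ for every $\mu$. Thus $\limsup_jR_\kappa(\mu+v_{\kappa,j})\le p$. Symmetry and compactness give $v\le p$. Every minimizer is therefore a best response.

**Step 3. (An explicit approximation to the risk)** Define
$$J_\kappa(r,w;\mu)=|r|^2+\Pi(1/w-1/2)+\Pi w\,Q_\kappa(r,\mu).$$

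The *reference strategy* with sizes $(r,w)$ announces the signs of the sample means. On each distribution it uses the reward mean if it receives one. Otherwise it uses the mean of the data seen before the announcement. Punishment is independent of that mean on $\ell$, whose variance is $w/(2\rho)=\Pi w/q_0$. So if $r\ge r^0/3$ coordinatewise, this strategy has
$$R_\kappa(\mu)\le J_\kappa(r,w;\mu)+10\varepsilon.\tag{5}$$

We claim that there is an integer $N$ such that, for every strategy, $\kappa$ and $\mu$,
$$\bar R_\kappa(\mu):=\frac1{2N}\sum_{j=0}^{2N-1}R_\kappa(T_\kappa^j\mu)\ \ge\ \mathbb E\,J_\kappa(r,w;\mu)-129\varepsilon.\tag{6}$$

We first bound a lattice sum. Let $\varphi_\varsigma$ be the $\mathcal N(0,\varsigma^2)$ density, where $\varsigma^2\le1/\rho$. There is $K_0=K_0(\rho,\Delta)$ such that, for all real $x,h$ and every translate $\mathcal L$ of $\Delta\mathbb Z$,
$$\Delta\sum_{y\in\mathcal L,\ |y-x|\le K_0}\varphi_\varsigma(x-y)(h-y)^2\ \ge\ (\varsigma^2-2\Delta^2)_+.\tag{7}$$
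To see this, assume $\varsigma\ge\Delta$ and put $b=h-x$. By Poisson summation, the sum over all of $\mathcal L$ is at least
$$b^2+\varsigma^2-\sum_{j\ne0}e^{-2\pi^2j^2\varsigma^2/\Delta^2}\Big(b^2+\varsigma^2+\frac{4\pi^2j^2\varsigma^4}{\Delta^2}\Big)\ \ge\ \frac{b^2}2+\varsigma^2-\Delta^2.$$
Since $(h-y)^2\le2b^2+2(x-y)^2$, the omitted terms total at most $b^2/2+\Delta^2$ for large $K_0$. This holds uniformly for $\varsigma\in[\Delta,\rho^{-1/2}]$, and (7) follows.

To prove (6), condition on the sizes. Keep only the cost and the error on $\mu_\ell$ under punishment. Let $X$ be the mean of her own and free data on $\ell$, with variance $\varsigma^2=w/(2\rho)$.

Given $X=x$, the law of her announcement and of her estimate under punishment is the same for all even $j$. So is the function $q_\kappa(\cdot,T_\kappa^j\mu)$. We may therefore apply (7) to the sum over even $j$, and likewise to the sum over odd $j$. This is valid for all $x$ in an interval of length $(N-2)\Delta-2K_0$.

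For $\kappa=k$, the even and odd experiments given $X=x$ differ only in the sign of $\mu_k$. By the Neyman–Pearson lemma, her two probabilities of announcing the wrong sign average at least $\bar\Phi(r_k\theta)$. Her two probabilities of punishment thus average at least $q_0Q_\kappa(r,\mu)$. The same holds trivially for $\kappa=*$. Integrating over $x$, the retained error is at least
$$\frac{(N-2)\Delta-2K_0}{N\Delta}\;q_0Q_\kappa(r,\mu)\,(\varsigma^2-128\varepsilon)_+.$$
We have $q_0Q_\kappa\le1$, $\varsigma^2\le1/\rho$ and $q_0\varsigma^2=\Pi w$. So a large $N$ gives (6).

**Step 4. (The value)** Let $J^\star=|r^0|^2+3\Pi/2$, so that $J_\kappa(r^0,1;\mu)\le J^\star$. By (5), $v\le J^\star+10\varepsilon\le2\Pi$.

For a lower bound, set $\lambda_k=2c_kr_k^0/(\Pi\beta_k)$. By (2) and (4), these numbers sum to at most 1. Put $\lambda_*=1-\sum_k\lambda_k$, $\mu^*=0$ and $D=r-r^0$. The tangent lines of the $Q_k$ give
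$$\sum_\kappa\lambda_\kappa Q_\kappa(r,\mu^\kappa)\ge1-2\langle r^0,D\rangle/\Pi.$$
Hence
$$\sum_\kappa\lambda_\kappa J_\kappa(r,w;\mu^\kappa)\ \ge\ J^\star+|D|^2+2(1-w)\langle r^0,D\rangle+\Pi\frac{(1-w)^2}w\ \ge\ J^\star,$$
where the last step uses $w\le2$ and (2). With (6), this gives
$$v\ge J^\star-129\varepsilon.\tag{8}$$

**Step 5. (A minimizer never collects too little)** Call $(r,w)$ *bad* if $r_k<r_k^0/2$ for some $k$, or if $w>8/5$. Sizes that are not bad satisfy the bounds in the lemma. Define
$$\tilde w=\frac{1+w}2,\qquad \tilde r=\frac{r^0+wr}{1+w}\ge\frac{r^0}3,\qquad\zeta=\frac{1-w}{1+w}.$$
Convexity gives $2\tilde wQ_\kappa(\tilde r,\mu)\le Q_\kappa(r^0,\mu)+wQ_\kappa(r,\mu)$. Expanding the cost terms, for every $\kappa$ and $\mu$ we get
$$\begin{aligned}J_\kappa(r,w;\mu)+J^\star-2J_\kappa(\tilde r,\tilde w;\mu)&\ge2\zeta\langle r^0,D\rangle+\Big(1-\frac{2w^2}{(1+w)^2}\Big)|D|^2+\Pi\zeta^2\frac{1+w}w\\&\ge2\zeta\langle r^0,D\rangle+\frac{|D|^2}9+\frac32\Pi\zeta^2\\&\ge\frac{|D|^2}{18}+\Pi\zeta^2.\end{aligned}$$
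The last step uses (2). For bad sizes, (A3) shows that the result is at least $C_1\varepsilon/72>1000\varepsilon$.

Suppose that a minimizer has bad sizes with probability $\eta>0$. Build a new strategy as follows.

- With probability $(1-\eta)/(1+\eta)$, play the minimizer conditioned on sizes that are not bad, averaged over the symmetries in (6).
- With probability $2\eta/(1+\eta)$, draw $(r,w)$ from the law of its bad sizes and play the reference strategy at $(\tilde r,\tilde w)$.

Apply (6) to the bad part of the minimizer and (5) to the reference strategy. Every risk of the new strategy is at most
$$\frac{v+\eta\,(J^\star-1000\varepsilon+129\varepsilon+20\varepsilon)}{1+\eta}.$$
By (8) this is less than $v$, a contradiction.

**Step 6. (Truthfulness)** Fix a minimizer. The final mechanism treats the submission as the agent's data and runs Algorithm 1. It draws the announcement and the estimate from the minimizer's conditional laws, and returns only the estimate.

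An agent who draws her sizes as the minimizer does, and is truthful, obtains penalty $v$. Any deviation defines a strategy in Algorithm 1, because the agent could perform these computations herself. By Step 2, its penalty is at least $v$. ∎

## B Proof of Theorem 1(a)

Let $S=\min_k\sum_iu_{ik}(p)$, so that $1/S\le\mathcal E(p)$. Set
$$\delta=\frac1{138\,C_1d^2},\qquad K=\frac{16C_1^2d}{\delta^2}=O(d^5),\qquad\varepsilon=\frac{\delta K}{C_1S}.$$
These choices give
$$d/\varepsilon\le\delta S/16,\qquad 4/\varepsilon\le\min\{\delta S/8,\ S/\sqrt K\}.\tag{9}$$
We will give each agent a penalty of at most $p_i+3K/S$.

If some $B_j<K/S$, use the fallback equilibrium of Appendix D, in which every penalty is at most $\min_jB_j$. Otherwise replace each $p_i$ by $\max\{p_i,K/S\}$. This is still a budget, and by monotonicity $\sum_iu_{ik}\ge S$ still holds.

**Step 1. (Division of work)** Call $k$ *cheap* if $\min_ic_{ik}\le K/S^2$. For each cheap $k$, one cheapest agent $i$ is its *supplier*. She collects $c_{ik}^{-1/2}\ge S/\sqrt K$ samples.

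Let the witness $\ell_i$ maximize $c_{ik}$. Then $c_{i\ell_i}\ge(B_i/2d)^2>K/S^2$, so no agent is the supplier of her own witness.

Let $\mathcal T_i$ consist of the distributions $k\ne\ell_i$ that are not cheap and have $c_{ik}<\infty$. Apply Lemma 6 to agent $i$ with
$$\alpha=1,\qquad\Pi=\frac{p_i}{6d},\qquad n_{ik}=\delta\min\{b_{ik},S\},\qquad\text{audit size }\ \frac\delta8\min\{V_{ik},S\}.$$

For $k$ not cheap, call $i$ *dominant* on $k$ if $V_{ik}<S/2$. In that case $u_{ik}>S/2$ and $c_{ik}^{-1/2}\le S/4$, so
$$b_{ik}>S/2,\qquad L_ib_{ik}^2V_{ik}\ge(S/4)^3.\tag{10}$$
No agent is dominant on her witness, because $b_{i\ell_i}\le4d^2/B_i\le S/2$.

**Step 2. (The hypotheses of Lemma 6)** If $B_i<\infty$, then $q_0\le(p_i/3B_i)^2$. This gives (A1) and $\log(1/q_0)\ge L_i$. If $B_i=\infty$, choose $q_0\le1/9$ so small that (10) holds with $\log(1/q_0)$ in place of $L_i$.

Each term of the sum in (A2) is at most $4\delta p_i$ when $i$ is not dominant. When she is dominant, (10) bounds it by $\sqrt{512}\,\delta p_i\le23\delta p_i$. Since $23C_1d\,\delta p_i=\Pi$, (A2) holds.

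Finally, $\Pi$ and $c_{ik}n_{ik}=\delta\min\{p_i,c_{ik}S\}$ are both at least $\delta K/S=C_1\varepsilon$. This is (A3).

**Step 3. (The required data are available)** Let $k$ not be cheap. Almost surely, every agent $j$ collects at least $n_{jk}/4$ samples from $k$. This includes the case $k=\ell_j$, where Lemma 6 gives $b_{jk}/(48d)$.

The mechanism uses only these initial segments of the others' submissions, together with the suppliers' data. So the others' random sizes do not affect the problem that an agent faces.

The agents other than $i$ provide at least $\frac\delta4\min\{V_{ik},S\}$ samples from $k$. Half of this amount covers the audit. If $i$ is not dominant, the other half covers the reward, by (9). If she is dominant, then $n_{ik}\ge d/\varepsilon$ and no reward is needed. By (9), the others also provide $4/\varepsilon$ samples from $\ell_i$, whether or not it is cheap.

**Step 4. (The remaining distributions)** Let $\mathcal U_i=[d]\setminus(\mathcal T_i\cup\{\ell_i\})$. For cheap $k\in\mathcal U_i$, agent $i$ receives the supplier's mean. She collects nothing from $k$ unless she is the supplier. For any other $k\in\mathcal U_i$ we have $c_{ik}=\infty$, and she receives the mean of $d/\varepsilon$ samples.

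Let $N_k$ be the amount of outside data she receives on $k$. In each case her size minimizes $1/(x+N_k)+c_{ik}x$ over $x\ge0$. These minima total at most $2d\sqrt K/S+\varepsilon\le2K/S$.

It remains to exclude deviations that link the two groups of distributions. Give the means in $\mathcal U_i$ independent $\mathcal N(0,\tau^2)$ priors. For every value of the other means, each $k\in\mathcal U_i$ contributes at least
$$\min_{x\ge0}\big[(x+N_k+\tau^{-2})^{-1}+c_{ik}x\big].$$
What is left is the risk of a strategy in Lemma 6, since the agent can simulate the means and data in $\mathcal U_i$. Letting $\tau\to\infty$ shows that no deviation helps.

The profile is therefore NIC, and hence IR. Agent $i$'s penalty is at most $2\Pi+2K/S$, which exceeds her original budget by at most $3K/S$. ∎

## C Proofs of the Hardness Results

**Lemma 7.** *Consider a Nash equilibrium with finite penalties $p$. Then $n_{ik}\le b_{ik}$ almost surely. Moreover, with $V=\sum_{j\ne i}\operatorname{ess\,sup}n_{jk}$ and an absolute constant $C_0\ge1$,*
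$$\mathbb E\,n_{ik}\le C_0\big(c_{ik}^{-1/2}+(L_ib_{ik}^2V)^{1/3}\big).$$
*If the equilibrium is shift-invariant, the cube root may be replaced by $(L_ib_{ik}V)^{1/2}$.*

*Proof.* Suppose that agent $i$'s cost is at least $p_i+\delta$ with probability $\eta>0$, for some $\delta>0$. Then $\eta<1$. Conditioning her strategy on the complementary event gives penalty at most $(p_i-\eta(p_i+\delta))/(1-\eta)<p_i$. This contradiction proves the first claim.

For the other claims, drop the indices $i,k$ from $p,B,L,b,c$. Write
$$\bar n=\mathbb En_{ik},\qquad t=\bar n/b\le1,\qquad\gamma=2V/\bar n.$$
Suppose the claimed bound fails. We construct a profitable deviation.

**Step 1. (Fabrication)** The agent draws her seed as before, but collects only $\bar n/2$ samples from $k$. Call their mean $\mu_k'=\mu_k+\xi$. She fabricates $n_{ik}$ samples from $\mathcal N(\mu_k',1)$ and runs her old strategy on them. She uses $\mu_k'$ as her estimate of $\mu_k$.

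Since $c\bar n^2\ge8$, her saving exceeds her new error on $k$ by $c\bar n/2-2/\bar n\ge tp/4$.

Let $Y$ be her squared error on the other coordinates, and let $\mu'$ be $\mu$ with $\mu_k$ replaced by $\mu_k'$. Given $\xi$, the play differs from equilibrium play at $\mu'$ only in the mean of the others' data on $k$. Pad those data to total size $V$. The likelihood ratio is then
$$\Lambda=\exp\big(-\sqrt V\xi Z-V\xi^2/2\big),$$
where $Z$, their standardized noise, is standard normal under $\mu'$. Also $\mathbb E_{\mu'}Y\le p'$, where $p'$ is $p$ minus her equilibrium expected cost.

If $V=0$, the deviation is already profitable. If $V>0$ and $B=\infty$, there is nothing to prove. So assume $V>0$ and $B<\infty$.

**Step 2. (Insurance against punishment)** For $x\in(0,p]$, she can buy $2x/(B\sqrt{c_{ij}})$ extra samples from each distribution $j\ne k$, at cost at most $x$. Let $G$ be the Euclidean error of their vector of means. Then $\mathbb EG^4\le3(B^2/4x)^2$.

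She projects her estimate onto the ball of radius $R=B^2x^{-3/2}$ about that vector. The resulting squared error is at most
$$\min\{Y,4R^2\}+4G^2\mathbf 1\{G>R\},$$
and the last term has expectation at most $x$.

She chooses $x$ at random, with $\mathbb P(x\ge y)=\min\{1,\epsilon\sqrt{p/y}\}$ for $0<y\le p$. The number $\epsilon>0$ is fixed below. Then $\mathbb Ex\le2\epsilon p$, and
$$\phi(Y):=\mathbb E_x\min\{Y,4R^2\}=\int_0^Y\mathbb P(4R^2>z)\,dz.$$
Put $z_0=4B^4/p^3$. For $z\ge z_0$ the integrand is at most $\exp(-\epsilon(z/z_0)^{1/6})$. So for any $A\ge1$,
$$\phi(Y)\Lambda\le AY+z_0(\Lambda-A)_+\max\{1,(\epsilon^{-1}\log\Lambda)^6\}.\tag{11}$$
At every $\mu$, the expected cost plus error of the whole deviation is at most
$$p-p'-tp/4+4\epsilon p+\mathbb E_\xi\mathbb E_{\mu'}[\phi(Y)\Lambda].\tag{12}$$
Set $\beta=4\sqrt L$, and note that $z_0e^{-\beta^2/4}\le p$.

**Step 3. (General equilibria)** Failure of the bound gives $\gamma L\le2t^2/C_0^3\le1/4$. Write $u=\sqrt V|\xi|=\sqrt\gamma\,|Z''|$ with $Z''$ standard normal. Take $\epsilon=\sqrt\gamma$ and $A=\exp(u^2/2+\beta u)$. Since $A-1\le A\log A$, we have $\mathbb EA\le1+C\sqrt{\gamma L}$.

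Under the measure tilted by $\Lambda$, we can write $\log\Lambda=u^2/2+uZ'$, with $Z'$ standard normal and independent of $Z''$. Moreover $(\Lambda-A)_+\le\Lambda u(Z'-\beta)_+$. By the Cauchy–Schwarz inequality, the last term of (11) has expectation at most
$$Cz_0\sqrt\gamma\;\mathbb P(Z'>\beta)^{1/2}\le Cp\sqrt\gamma.$$
So (12) is at most $p(1-t/4+C\sqrt{\gamma L})$. This is less than $p$ when $C_0$ is large, a contradiction.

**Step 4. (Shift-invariant equilibria)** Now failure of the bound gives $\gamma L\le2t/C_0^2$. The law of $(Y,Z)$ under $\mu'$ does not depend on $\mu'$. We may therefore replace $\Lambda$ in (11) and (12) by its average $\bar\Lambda$ over $\xi$. This is the likelihood ratio of $\mathcal N(0,1+\gamma)$ to $\mathcal N(0,1)$ at $Z$.

Under the tilted measure, $\log\bar\Lambda\le\gamma Z'^2/2$ with $Z'$ standard normal. Take $\epsilon=\gamma$ and $A=e^{\gamma\beta^2/2}$. Then $(\bar\Lambda-A)_+\le\bar\Lambda\gamma(Z'^2-\beta^2)_+/2$. The calculation of Step 3 bounds (12) by $p(1-t/4+C\gamma L)$, which is again less than $p$. ∎

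### C.1 Proof of Theorem 1(b)

The penalties are positive by Fact 1, and they are at most $B_i$ by IR. So $p$ is a budget. In Lemma 7 we have $V\le V_{ik}$, hence $\mathbb En_{ik}\le C_0u_{ik}(p)$. Fact 1 now gives $p_i\ge\mathcal E(p)/C_0$ for every $i$. ∎

### C.2 Proof of Theorem 4

The unconstrained optimum $n_{11}=n_{22}=\sqrt m$ is IR, so $\mathrm{OPT}=4\sqrt m$.

We have $B_1=B_2\le4\sqrt m$. So every budget has $b_{11}\le L_1b_{11}\le4\sqrt m$ and $V_{11}\le4/\sqrt m$. It follows that $\sum_iu_{i1}=O(m^{1/6})$ and $\Psi=\Omega(m^{5/6})$.

Conversely, take $p_1=p_2=\sqrt m$ and $p_i=1/m$ for the other agents. Then $u_{11},u_{22}\ge m^{1/6}$, so $\Psi=O(m^{5/6})$. Theorem 1 gives the first claim.

In a shift-invariant equilibrium, Lemma 7 and the same bounds give $\sum_i\mathbb En_{i1}=O(1)$. By Fact 1, the social penalty is $\Omega(m)$. ∎

### C.3 Proof of Theorem 5

**Construction.** Let $D=d-1$ and $m=D^2$, and number the distributions $0,\dots,D$. All costs not listed here are infinite.

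- *Specialist* $k\in[D]$ has cost 1 on $k$ and cost $D^4$ elsewhere.
- The *auditor* has cost $D$ on $1,\dots,D$.
- The *supplier* has cost $D^{-2}$ on $0$.

**Step 1. (An equilibrium with social penalty $O(D^2)$)** The supplier collects $D$ samples and receives no outside data on distribution $0$. The auditor picks $k\in[D]$ uniformly and collects $D$ samples from it.

Specialist $k$ faces Lemma 6 with
$$\mathcal T=\{k\},\quad\ell=0,\quad\alpha=1/D,\quad\varepsilon=1,\quad n_k=4D,\quad V_k=D,\quad\Pi=8C_1D.$$
Its hypotheses hold for large $D$, so she collects at least $D$ samples almost surely. Let $y_k$ be the mean of the first $D$ of them, and let $y_0$ be the supplier's mean.

If the auditor submits data on a single distribution $k$, with mean $a$, she receives its pooled mean with the data behind $y_k$. She also receives $y_0$ plus normal noise of variance $\lambda(a-y_k)^2$, where $\lambda=D^3-1/4$. After any other submission she learns nothing about $\mu_0$. This is corruption in the style of [3].

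In all remaining cases an agent receives $y_j$ for distribution $j$. As in Step 4 of Appendix B, no agent other than the auditor gains by deviating.

For the auditor, use the prior $\mathcal N(0,\tau^2I)$ and reveal $y_k$ after her submission. If she has $x$ samples from $k$, then $y_k$ is conditionally normal with variance $(x+\tau^{-2})^{-1}+1/D$. So $(a-y_k)^2$ stochastically dominates this variance times a $\chi_1^2$ variable. Samples from other distributions cost more than they save. The flat-prior argument bounds her penalty below by
$$1+\min_{x>0}\Big\{\frac1{x+D}+\lambda\Big(\frac1x+\frac1D\Big)+Dx\Big\}.$$
The minimum is at $x=D$, and truthful play attains it for every $k$.

The auditor's penalty is $O(D^2)$, each specialist's is $O(D)$, and every other agent's is $O(1)$. Hence $\mathrm{EQ}(c)=O(D^2)$.

**Step 2. (Deterministic sample sizes)** Let $P$ be the social penalty of an equilibrium with deterministic sizes. Fact 1 gives $P\ge2D^2$, and we may assume $P\le D^3$.

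Let $V_k$ be the amount collected from $k\in[D]$ by agents other than its specialist. Each such sample costs at least $D$, so $\sum_kV_k\le P/D$. Hence at least $D/2$ specialists have both $p_k\le4P/D$ and $V_k\le4P/D^2$.

For these $k$ we have $L_kp_k^2\le C(P/D)^2\log D$, by monotonicity and $B_k=2+2D^3$. By Lemma 7, the total amount collected from $k$ is at most $CP(\log D)^{1/3}D^{-4/3}$. Fact 1 gives
$$P\ge D^2\cdot\frac D2\cdot\frac{D^{4/3}}{CP(\log D)^{1/3}}.$$
Thus $P=\Omega\big(D^2(D/\log D)^{1/6}\big)$. ∎

## D Proof of Theorem 3

**The lottery.** Let $x$ be a division of work with $x_{ik}\le c_{ik}^{-1/2}\le X_k$ for all $i,k$, where $X_k=\sum_jx_{jk}$. If $x_{ik}>0$, choose $q_{ik}\in[0,1]$ with
$$\frac{q_{ik}}{x_{ik}^2}+\frac{1-q_{ik}}{X_k^2}=c_{ik}.$$
Otherwise let $q_{ik}=0$. For distribution $k$, agent $i$ receives the mean of her own submission with probability $q_{ik}$, and the pooled mean otherwise.

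Suppose she deviates to sizes $y$. Tell her the outcomes of the lotteries, and give her the others' data whenever they are pooled. The flat-prior argument bounds her penalty below by
$$\mathbb E\sum_k\Big(\frac{q_{ik}}{y_k}+\frac{1-q_{ik}}{y_k+X_k-x_{ik}}+c_{ik}y_k\Big).$$
Each term is convex and is minimized at $y_k=x_{ik}$, where truthful play attains it. So the profile is NIC. Since $q_{ik}\le c_{ik}x_{ik}^2$, her penalty on $k$ is at most $1/X_k+2c_{ik}x_{ik}$.

**The factor 2.** Let $n_{ik}\le2c_{ik}^{-1/2}$, put $N_k=\sum_jn_{jk}$, and start from $x=n/2$. If $X_k<\max_jc_{jk}^{-1/2}$, raise the share of one cheapest agent until equality holds.

An agent whose share was not raised has penalty at most $2/N_k+c_{ik}n_{ik}$ on $k$. For an agent whose share was raised, we may take $q_{ik}=0$. Her term is then at most its value at $y_k=n_{ik}/2$, which obeys the same bound. Summing over $k$ gives $p_i(M,s)\le2p_i^\circ(n)$.

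**The fallback equilibrium.** For each $k$, let one cheapest agent collect $c_{ik}^{-1/2}$ samples and let the others collect none. This is essentially the fallback of [4].

Put $\Gamma=\sum_k\min_i\sqrt{c_{ik}}$. Every penalty is at most $2\Gamma\le\min_jB_j$, and the social penalty is $(m+1)\Gamma$. By the AM–GM inequality, $\mathrm{OPT}\ge2\sqrt m\,\Gamma$. So the ratio is at most $(m+1)/(2\sqrt m)$.

**Tightness.** For $m\ge2$, take $d=2$ and $c_{11}=c_{22}=1$, with all other costs infinite. Then $\mathrm{OPT}=4\sqrt m$. Consider an equilibrium with finite penalties.

As in [4], agent 1 can fabricate her whole submission. She draws $\mu_1'\sim\mathcal N(0,\tau^2)$, fabricates data with this mean, and runs her strategy on them to estimate $\mu_2$. She estimates $\mu_1$ from one real sample. Her new penalty is at most
$$p_1+2-\mathbb E\big[n_{11}+(n_{11}+\tau^{-2})^{-1}\big].$$
Letting $\tau\to\infty$, the equilibrium condition gives $\mathbb E[n_{11}+1/n_{11}]\le2$. So $n_{11}=1$ almost surely, and likewise $n_{22}=1$. By Fact 1, the social penalty is at least $2m+2=\frac{m+1}{2\sqrt m}\,\mathrm{OPT}$. ∎
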